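\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqc}{\mathbb{F}_q^{\times}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Gaussian hypergeometric values and Jacobi sums]
{Gaussian hypergeometric values, Jacobi sums, and a fractional linear
substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the cubic and quartic evaluations of
Gaussian hypergeometric functions due to Deines, Fuselier, Long, Swisher and
Tu. One change of variables yields both formulas, over every finite field
where they make sense, with no hypergeometric transformation formulas or
Galois representations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
If $\eta_3$ is a cubic character of the finite field $\fq$, then squaring the
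Jacobi sum $J(\eta_3,\eta_3)$ and removing the diagonal terms gives
\begin{equation}\label{eq:offdiag}
J(\eta_3,\eta_3)^2-J(\eta_3^2,\eta_3^2)
=\sum_{u\ne v}\eta_3\big(u(1-u)\,v(1-v)\big).
\end{equation}
Deines, Fuselier, Long, Swisher and Tu \cite{DFLST} identified the left side
with a ${}_3F_2$ value over $\fq$, and they found a quartic companion for
${}_4F_3$. They use the two evaluations to find the local zeta functions of
the members $C_{3,1}$ and $C_{4,1}$ of the family
\[
C_{n,\lambda}:\quad y^n=(x_1\cdots x_{n-1})^{n-1}
(1-x_1)\cdots(1-x_{n-1})(x_1-\lambda x_2\cdots x_{n-1}).
\]

In \cite{DFLST} the cubic formula is deduced from a ${}_3F_2$ evaluation of
Greene \cite[Thm.~4.35]{Greene}. The quartic formula takes much more. For
$q\equiv1\pmod 8$, its proof passes to a ${}_5F_4$ with a parameter of order
$8$ and applies McCarthy's analogue of Whipple's transformation
\cite[Thm.~1.6]{McCarthy}. The three resulting hypergeometric values are then
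evaluated, and combined using relations among octic Jacobi sums. For
$q\equiv5\pmod8$ there is no character of order $8$, and the formula is
carried over from the first case by means of Gr\"ossencharacters, Clifford
theory and a computation at several primes. We know of no other proof of the
quartic formula in the literature.

The point of this paper is that a change of variables turns the ${}_3F_2$
value into the right side of \eqref{eq:offdiag}, term by term, and that the
same change of variables evaluates the ${}_4F_3$.

\subsection{Results}
For a character $A$ of $\fqc$ we abbreviate
\[
S_n(A;\lambda):=q^{n-1}\cdot{}_nF_{n-1}\left(\begin{matrix}
A,&A,&\dots,&A\\ &\varepsilon,&\dots,&\varepsilon
\end{matrix};\lambda\right)_q,
\]
where $\varepsilon$ is the trivial character and ${}_nF_{n-1}$ is Greene's
function, recalled in Section~\ref{ss:gauss}. These values are linked to
$C_{n,\lambda}$ by a point count, which we reprove along the way. As in
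\cite{DFLST}, $\#C_{n,\lambda}(\fq)$ means the number of affine solutions
plus one.

\begin{theorem}[{\cite[Thm.~2]{DFLST}}]\label{thm:count}
Let $n\ge2$, let $\eta_n$ be a character of $\fqc$ of order $n$, and let
$\lambda\in\fqc$. Then
\[
\#C_{n,\lambda}(\fq)=1+q^{n-1}+\sum_{i=1}^{n-1}S_n(\eta_n^i;\lambda).
\]
\end{theorem}

The main theorem is the pair of evaluations.

\begin{theorem}[{\cite[Thm.~4]{DFLST}}]\label{thm:main}
Let $q$ be a prime power, and let $\eta_k$ stand for any character of $\fqc$
of order $k$.
\begin{enumerate}
\item If $q\equiv1\pmod3$, then
\[
S_3(\eta_3;1)=J(\eta_3,\eta_3)^2-J(\eta_3^2,\eta_3^2).
\]
\item If $q\equiv1\pmod4$, then
\[
S_4(\eta_4;1)=J(\eta_4,\eta_2)^3+qJ(\eta_4,\eta_2)-J(\ol{\eta_4},\eta_2)^2.
\]
\end{enumerate}
\end{theorem}

Our proof quotes only the orthogonality of characters and the absolute value
of a Jacobi sum. The class of $q$ modulo $8$ plays no role in it.

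Two of the three lemmas we use are known, and we include their short proofs.
Lemma~\ref{lem:conv} is the usual description of a hypergeometric function as
a convolution; see Katz \cite[Ch.~8]{Katz} or Otsubo \cite[\S3.1]{Otsubo}.
Lemma~\ref{lem:G} is a case of the dihedral ${}_2F_1$ evaluation
\cite[Thm.~8.11]{FLRST}. Tu and Yang \cite[\S4]{TY} obtain it over prime
fields from quotient curves, and we use the same involution as they do. Our
contribution is to apply the substitution of Lemma~\ref{lem:sub} to these
sums. It is in the spirit of the familiar practice of viewing an integral on
the moduli space $M_{0,N}$ and changing which three marked points are fixed;
see for example Brown \cite{Brown}.

\subsection{Outline of this paper}
Section~\ref{sec:prelim} sets up the character sum and the substitution.
Section~\ref{sec:cubic} shows the method at work in the cubic case.
Theorem~\ref{thm:count} is proved in Section~\ref{sec:count}, which is not
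needed later, and the quartic case in Section~\ref{sec:quartic}.
Section~\ref{sec:rem} collects some remarks. The congruences for truncated
series in \cite{DFLST} are separate results and are not treated here.

\section{Preliminaries}\label{sec:prelim}

\subsection{Jacobi sums}
Every character of $\fqc$, including $\varepsilon$, takes the value $0$ at
$0$. Variables run over $\fq$ unless restricted. We put
$U:=\fq\setminus\{0,1\}$, and note that $y\mapsto1-1/y$ permutes $U$.

The Jacobi sum is $J(A,B):=\sum_yA(y)B(1-y)$. If $AB\ne\varepsilon$, then
\begin{equation}\label{eq:scale}
\sum_yA(y)B(c-y)=AB(c)\,J(A,B)\qquad(c\in\fq).
\end{equation}
Indeed, both sides vanish for $c=0$, and otherwise we replace $y$ by $cy$. If
$A$, $B$ and $AB$ are all nontrivial, then $|J(A,B)|^2=q$
\cite[\S2.1]{BEW}.

\subsection{Gaussian hypergeometric functions}\label{ss:gauss}
Let $\binom AB:=\frac{B(-1)}qJ(A,\ol B)$. For our parameters, Greene's
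definition \cite[Defn.~3.10]{Greene} reads
\[
{}_nF_{n-1}\left(\begin{matrix}
A,&A,&\dots,&A\\ &\varepsilon,&\dots,&\varepsilon
\end{matrix};\lambda\right)_q
:=\frac q{q-1}\sum_\chi\binom{A\chi}{\chi}^n\chi(\lambda),
\]
where $\chi$ runs over the characters of $\fqc$.

\begin{lemma}\label{lem:conv}
For $\lambda\in\fqc$,
\[
S_n(A;\lambda)=\sum_{z_1\cdots z_n=\lambda}
\ol A\big((1-z_1)\cdots(1-z_n)\big).
\]
\end{lemma}

\begin{proof}
Setting $z=1-1/y$, we have
\[
q\binom{A\chi}\chi=\sum_{y\in U}A(y)\,\ol\chi(1-1/y)
=\sum_z\ol A(1-z)\,\ol\chi(z).
\]
Raise this to the $n$th power, multiply by $\chi(\lambda)$ and average over
$\chi$. By orthogonality, exactly the terms with $z_1\cdots z_n=\lambda$
survive.
\end{proof}

\subsection{A fractional linear substitution}

\begin{lemma}\label{lem:sub}
For distinct $u,v\in\fq$, let $m(z):=(z-u)/(z-v)$.
\begin{itemize}
\item[a)] The function $m$ is a bijection from $\fq\setminus\{u,v\}$ to $U$.
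\item[b)] The map $(u,v)\mapsto(m(1),m(0))$ permutes the ordered pairs of
distinct elements of $U$.
\item[c)] For $z,w\notin\{u,v\}$,
\begin{gather*}
1-m(z)=\frac{u-v}{z-v},\qquad 1-\frac1{m(z)}=\frac{v-u}{z-u},\\
1-\frac{m(w)}{m(z)}=\frac{(u-v)(z-w)}{(z-u)(w-v)}.
\end{gather*}
\end{itemize}
\end{lemma}

\begin{proof}
We have $m=1-1/\ell$, where $\ell(z)=(z-v)/(u-v)$ is the affine bijection
sending $u,v$ to $1,0$. This gives a). Each affine bijection arises from
exactly one pair $u\ne v$. It is equally well specified by
$(\ell(1),\ell(0))$, which can be any pair of distinct elements. Moreover,
$\ell(1),\ell(0)\in U$ exactly when $\{0,1\}$ and $\{u,v\}$ are disjoint.
This gives b). Part c) follows by clearing denominators.
\end{proof}

\section{In the setting of cubic characters}\label{sec:cubic}

For $n=3$ the substitution is the whole proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
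In Lemma~\ref{lem:conv} write $(z_1,z_2,z_3)=(a,b/a,1/b)$. The nonzero terms
are those where $a,b$ are distinct elements of $U$. By Lemma~\ref{lem:sub} we
may put $a=m(1)$ and $b=m(0)$, and sum over distinct $u,v\in U$ instead. Then
\[
(1-a)\Big(1-\frac ba\Big)\Big(1-\frac1b\Big)
=\frac{(v-u)^3}{u(1-u)\,v(1-v)}.
\]
The numerator is a nonzero cube, so $S_3(\eta_3;1)$ is the right side of
\eqref{eq:offdiag}.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

Write the equation of $C_{n,\lambda}$ as $y^n=P(x)$. For each
$x\in\fq^{n-1}$ it has $1+\sum_{i=1}^{n-1}\ol{\eta_n^i}(P(x))$ solutions $y$.
So it suffices to show that $\sum_x\ol A(P(x))=S_n(A;\lambda)$ when
$A^n=\varepsilon$. Only $x\in(\fqc)^{n-1}$ contribute, and
\[
(z_1,\dots,z_n)=\Big(x_1,\frac1{x_2},\dots,\frac1{x_{n-1}},
\frac{\lambda x_2\cdots x_{n-1}}{x_1}\Big)
\]
maps these bijectively onto the solutions of $z_1\cdots z_n=\lambda$. Since
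\[
P(x)=(-x_1\cdots x_{n-1})^n(1-z_1)\cdots(1-z_n),
\]
the claim is Lemma~\ref{lem:conv}.\qed

\section{The proof of Theorem~\ref{thm:main} in the quartic case}
\label{sec:quartic}

Let $q\equiv1\pmod4$, and write $\eta=\eta_4$, $\phi=\eta^2=\eta_2$ and
$J=J(\eta,\phi)$. Then $\phi(-1)=1$, $\eta\phi=\ol\eta$,
$\ol J=J(\ol\eta,\phi)$ and $J\ol J=q$. This time the substitution will
produce the square of
\[
G(t):=\sum_u\eta(f_t(u)),\qquad\text{where }f_t(u):=u(u-1)(u-t),
\]
so we evaluate that sum first.

\begin{lemma}\label{lem:G}
If $t$ is a nonsquare, then $G(t)=0$. If $s\in\fqc$, then
\[
G(s^2)=\eta(-1)\,J\cdot\big(\phi(1+s)+\phi(1-s)\big).
\]
\end{lemma}

\begin{proof}
For $t,u\ne0$ we have $f_t(t/u)=t^2u^{-4}f_t(u)$. Hence $G(t)=\phi(t)G(t)$,
which proves the first claim.

For the second we group the $u\ne0$ by the value of $w=u+s^2/u$, a classical
device (compare \cite{Williams}). For every $w\in\fq$,
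\begin{equation}\label{eq:fibre}
\sum_{u+s^2/u=w}\phi(u)=\phi(w+2s)+\phi(w-2s).
\end{equation}
Indeed, $u$ runs over the roots of $u^2-wu+s^2$, whose discriminant is
$D=(w+2s)(w-2s)$. If $D$ is a nonsquare, both sides vanish. If $w=\pm2s$,
both sides are $\phi(\pm s)$. If $D$ is a nonzero square, there are two
roots, and each has $\phi(u)=\phi(w+2s)=\phi(w-2s)$ because
$u(w\pm2s)=(u\pm s)^2$.

Now $f_{s^2}(u)=-u^2y$, where $y=1+s^2-w$. So \eqref{eq:fibre} gives
\[
G(s^2)=\eta(-1)\sum_\pm\sum_y\eta(y)\,\phi\big((1\pm s)^2-y\big),
\]
and by \eqref{eq:scale} the inner sum is $\phi(1\pm s)J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
In Lemma~\ref{lem:conv} write $(z_1,\dots,z_4)=(a,b/a,c/b,1/c)$ with
$a,b,c\in\fqc$. Since $(1-a)(1-1/a)=-(1-a)^2/a$, the terms with $b=1$
contribute
\[
\Big(\sum_a\eta(-a)\phi(1-a)\Big)^2=J^2.
\]
In every other nonzero term, $a,b,c\in U$ and $a\ne b$. By
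Lemma~\ref{lem:sub} we may put $(a,b,c)=(m(1),m(0),m(t))$, and sum over
distinct $u,v\in U$ and $t\notin\{u,v\}$ instead. Then
\[
(1-a)\Big(1-\frac ba\Big)\Big(1-\frac cb\Big)\Big(1-\frac1c\Big)
=\frac{t\,(u-v)^4}{f_t(u)f_t(v)},
\]
so the summand becomes $\ol\eta(t)\,\eta(f_t(u)f_t(v))$. This expression
vanishes if $u$ or $v$ lies in $\{0,1,t\}$, so the only restriction we need
to keep is $u\ne v$. Adding and subtracting the terms with $u=v$, we obtain
\begin{equation}\label{eq:key}
S_4(\eta;1)=J^2+\sum_t\ol\eta(t)G(t)^2-\sum_{t,u}\ol\eta(t)\phi(f_t(u)).
\end{equation}

By \eqref{eq:scale}, the last sum is
\[
\sum_u\phi(u(u-1))\sum_t\ol\eta(t)\phi(u-t)
=\ol J\sum_u\ol\eta(u)\phi(1-u)=\ol J^{\,2}.
\]
By Lemma~\ref{lem:G}, and since each nonzero square $t$ has two square roots
$s$,
\[
\sum_t\ol\eta(t)G(t)^2
=\frac{J^2}2\sum_s\phi(s)\big(\phi(1+s)+\phi(1-s)\big)^2.
\]
Expand the square. We have $\sum_s\phi(s)\phi(1\pm s)^2=-\phi(\mp1)=-1$ and,
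because $\phi(s)=\eta(s^2)$,
\[
\sum_s\phi(s)\phi(1-s^2)=\sum_t\big(1+\phi(t)\big)\eta(t)\phi(1-t)=J+\ol J.
\]
Therefore \eqref{eq:key} reads
\[
S_4(\eta;1)=J^2+J^2\big(J+\ol J-1\big)-\ol J^{\,2}=J^3+qJ-\ol J^{\,2}.
\qedhere
\]
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection{The shape of the two formulas}
The map $m$ sends the points $u,v,\infty,1,0,t$ of the projective line to
$0,\infty,1,a,b,c$. Thus the substitution only changes which three points of
a configuration are held fixed. In the new coordinates, $u$ and $v$ are
coupled only through the factor $(u-v)^n$, on which a character of order $n$
is $1$ unless $u=v$. The subtracted terms $J(\eta_3^2,\eta_3^2)$ and
$J(\ol{\eta_4},\eta_2)^2$ in Theorem~\ref{thm:main} therefore have the same
origin: each is the missing diagonal.

\subsection{Other observations}
The case $q=5$ can be checked by hand. With $\eta(2)=i$ we have $J=1+2i$, so
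$J^3+5J-\ol J^{\,2}=-3+12i$. The four numbers $5\binom{\eta\chi}\chi$ are
$\pm1$ and $\pm(1-2i)$, and the mean of their fourth powers is also $-3+12i$.

The condition $\lambda\ne0$ in Theorem~\ref{thm:count} is left implicit in
\cite{DFLST}, and it is needed. Greene's function vanishes at $0$, while the
curve $C_{2,0}$, given by $y^2=x^2(1-x)$, has $q-1$ affine points rather
than $q$.

\end{document}
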